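\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[margin=2.8cm]{geometry}

\def\R{\mathbb{R}}
\def\T{\mathbb{T}}
\def\E{\mathbb{E}}
\def\cD{\mathcal{D}}
\def\cM{\mathcal{M}}
\def\cH{\mathcal{H}}
\def\cP{\mathcal{P}}
\def\cQ{\mathcal{Q}}
\def\cS{\mathcal{S}}
\def\cL{\mathcal{L}}
\def\tF{\widetilde F}
\def\lex{\lambda_{\rm ex}}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Ent}{Ent}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\title{Optimal rate of convergence of the\\ Adaptive Biasing Force method}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the optimal exponential rate of convergence of the Adaptive Biasing Force dynamics studied by Leli\`evre, Otto, Rousset and Stoltz. The reaction coordinate may be vector-valued and non-orthogonal, and no logarithmic Sobolev or Poincar\'e inequality is required on its level sets. When the biasing force is a gradient, the adaptive dynamics converges at a rate at least equal to that of the dynamics biased by the exact free energy. We also show that the usual variant with constant diffusion, which was expected to converge as well, can fail to do so.
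\end{abstract}

\section{Introduction}

Section~\ref{sec:free} recalls the principle of free energy biasing and the known convergence results. The dynamics are defined in Section~\ref{sec:dyn}, and our results are outlined in Section~\ref{sec:pres}.

\subsection{Free energy biasing and metastability}\label{sec:free}

Let $V$ be a smooth potential on a connected domain $\cD$ of $\R^n$, of $\T^n$, or of a product of such spaces, where $\T=\R/\mathbb Z$. We rescale time and energy so that the inverse temperature is $1$. A \emph{reaction coordinate} is a map $\xi:\cD\to\cM$, where $\cM$ is $\T^d$, $\R^d$ or $[0,1]$ (in which case $d=1$), and $d<n$. The \emph{free energy} $A$ is such that $e^{-A(z)}dz$ is the image of $e^{-V(x)}dx$ by $\xi$. We write $\mu_z$ for the probability measure obtained by conditioning $e^{-V}dx$ on $\Sigma_z=\{\xi=z\}$. We also fix a potential $W$ on $\cM$, and assume throughout:

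\begin{itemize}
\item[{\bf [A1]}] $\xi$ is smooth and onto, $\nabla\xi_1,\dots,\nabla\xi_d$ are linearly independent, and $A$ is finite and smooth. If $\cM$ is bounded, then $W=0$. If $\cM=\R^d$, then $W$ is smooth and $e^{-W}dz$ is a probability measure satisfying a logarithmic Sobolev inequality (LSI).
\end{itemize}

The probability measure
\[
\nu=\psi_\infty\,dx,\qquad \psi_\infty=\exp(-V+A\circ\xi-W\circ\xi),
\]
has marginal $\bar\nu=e^{-W}dz$ and conditional measures $\mu_z$. The barriers along $\xi$ have disappeared, so $\nu$ should be easy to sample. Since $A$ is unknown, the Adaptive Biasing Force (ABF) method~\cite{DP,HC} learns $\nabla A$ during the simulation.

The basic convergence result is due to Leli\`evre, Otto, Rousset and Stoltz~\cite[Theorem~1]{LORS}. It concerns $d=1$. With $F$ the local mean force~\eqref{eq:F}, its main hypotheses are
\begin{itemize}
\item[{\bf [H2]}] $|\nabla\xi|\le m$ and $|\nabla_{\Sigma_z}F|\le M$;
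\item[{\bf [H3]}] every $\mu_z$ satisfies an LSI with the same constant $\rho>0$.
\end{itemize}
It gives exponential convergence at the rate $\min(\rho m^{-2},r)$, where $r$ is the rate of convergence of the law of $\xi$. The same rate was obtained for vector-valued linear reaction coordinates by Leli\`evre, Maurin and Monmarch\'e~\cite{LMM}, who ask whether their rates are sharp, and for a projected dynamics by Alrachid and Leli\`evre~\cite{AL}.

The constant $\rho$ is governed by the worst level set. It is exponentially small in the barrier height as soon as two channels run in parallel along $\xi$, even if they communicate elsewhere. Leli\`evre and Minoukadeh~\cite{LM} proved a better rate for a model in which the channel is an additional jump variable, and left the ABF dynamics itself open. We address three questions.
\begin{itemize}
\item[{\bf [Q1]}] What is the optimal rate of convergence?
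\item[{\bf [Q2]}] Is the adaptive dynamics as fast as the dynamics biased by the exact free energy?
\item[{\bf [Q3]}] Does convergence persist, as expected in~\cite[Section~1.2]{LORS}, without the position-dependent diffusion introduced there?
\end{itemize}

\subsection{The adaptive dynamics}\label{sec:dyn}

Let $a$ be a smooth field of symmetric positive definite matrices such that
\begin{equation}\label{eq:a}
\nabla\xi_i\cdot a\nabla\xi_j=\delta_{ij}.
\end{equation}
For $d=1$, the choice made in~\cite{LORS} is $a=|\nabla\xi|^{-2}\,{\rm Id}$, and it is understood whenever we mention [H2]--[H3]. For general $d$, one may take $a={\rm Id}+\nabla\xi\,(G^{-2}-G^{-1})\nabla\xi^T$ with $G=\nabla\xi^T\nabla\xi$. Matrices of this form appear in~\cite[Section~2.1]{LSS}. They make the orthogonality condition of~\cite[Remark~5]{LORS} unnecessary. The \emph{local mean force} is
\begin{equation}\label{eq:F}
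F_i=a\nabla\xi_i\cdot\nabla V-\Div(a\nabla\xi_i),\qquad 1\le i\le d,
\end{equation}
and $\nabla A(z)=\int F\,d\mu_z$ (see Appendix~\ref{app:cond}). With $w_t$ a Brownian motion, we consider
\begin{equation}\label{eq:X}
\boxed{
\begin{aligned}
dX_t&=\Big(-a\nabla(V+W\circ\xi)+a\nabla\xi\,(B_t\circ\xi)+\Div a\Big)(X_t)\,dt+\sqrt{2a(X_t)}\,dw_t,\\
B_t&=\mathop{\rm argmin}_{B\in\cH}\ \E\,\big|F(X_t)-B(\xi(X_t))\big|^2 .
\end{aligned}}
\end{equation}
If $\cM=[0,1]$, a no-flux condition is imposed on $\Sigma_0\cup\Sigma_1$. There are two choices for $\cH$.
\begin{enumerate}
\item \emph{Standard ABF}: $\cH$ contains all vector fields on $\cM$, so that $B_t(z)=\E(F(X_t)\,|\,\xi(X_t)=z)$. For $d=1$ and $a=|\nabla\xi|^{-2}\,{\rm Id}$, this is the dynamics of~\cite[Theorem~1]{LORS}.
\item \emph{Projected ABF}, for $\cM=\T^d$: $\cH$ consists of the gradients of periodic functions. This is the weighted Helmholtz projection of~\cite{AL}.
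\end{enumerate}
We speak of the \emph{gradient case} when $\cH$ contains only gradients, that is, for projected ABF and for standard ABF on $[0,1]$ or $\R$. The \emph{exactly biased dynamics} is~\eqref{eq:X} with $B_t=\nabla A$.

Question [Q3] concerns $\cM=\T$ and the dynamics with constant diffusion
\begin{equation}\label{eq:plain}
dX_t=\big(-\nabla V+(B_t\circ\xi)\nabla\xi\big)(X_t)\,dt+\sqrt2\,dw_t,\qquad B_t(z)=\E\big(F(X_t)\,\big|\,\xi(X_t)=z\big),
\end{equation}
where $F$ is still given by~\eqref{eq:F} with $a=|\nabla\xi|^{-2}\,{\rm Id}$.

\subsection{A PDE formulation and overview of the results}\label{sec:pres}

Set $D\phi=a^{1/2}\nabla\phi$, and let $N$ be the $n\times d$ matrix with columns $D\xi_i$. By~\eqref{eq:a}, $N^TN={\rm Id}$. We identify a function $g$ on $\cM$ with $g\circ\xi$, so that $Dg=N\nabla g$. Write the law of $X_t$ as $f_t\,\nu$, and let $b_t=B_t-\nabla A$. The Fokker--Planck equation of~\eqref{eq:X} is, for test functions $\phi$,
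\begin{equation}\label{eq:PDE}
\boxed{\int\phi\,\partial_tf\,d\nu=-\int D\phi\cdot(Df-fNb)\,d\nu .}
\end{equation}

As in~\cite{LORS,AL,LMM}, we do not study the well-posedness of this equation (see~\cite{JLR}). We assume that the initial data considered give rise to smooth positive solutions, regular enough for the entropy and $L^2$ energy identities to hold, and that integrations by parts produce no boundary terms. Accordingly, we assume that $C_c^\infty(\cD)$ is dense in $H^1=\{\phi:\ \phi,D\phi\in L^2(\nu)\}$.

Theorem~\ref{th:rate} answers [Q1]: the optimal rate is $\min(\kappa,r)$, where $\kappa\ge\rho m^{-2}$ is the spectral gap of an explicit quadratic form. The answer to [Q2] is yes in the gradient case (Proposition~\ref{prop:comp}), and Theorem~\ref{th:ent} bounds the delay caused by learning the free energy. For standard ABF on the circle the answer is no (Remark~\ref{rem:ex}). Theorem~\ref{th:counter} answers [Q3] in the negative.

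The starting point is the entropy computation of~\cite{LORS}. There, the dissipation in the direction of $\xi$ is discarded by the Cauchy--Schwarz inequality. We keep it, since it is what carries mass from one channel to another. Similar projected Fisher informations arise in entropic optimal transport~\cite{CLP}. In that setting, a projected LSI on the torus was recently obtained in~\cite{FSZ} by a compactness argument, which is related in spirit to our Lemma~\ref{lem:soft}.

\section{Statements of the results}

Notation is fixed in Section~\ref{sec:not}. Section~\ref{sec:cv} deals with~\eqref{eq:X}, and Section~\ref{sec:noncv} with~\eqref{eq:plain}.

\subsection{Entropies and spectral gaps}\label{sec:not}

We denote by $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ the norm and scalar product of $L^2(\nu)$, and by $\|\cdot\|_s$ the norm of $L^s(\nu)$. Let
\[
\Pi\phi(z)=\int\phi\,d\mu_z,\qquad \phi^\perp=\phi-\Pi\phi,\qquad \tF=F-\nabla A,\qquad T\phi=\Pi(\tF\phi).
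\]
For a solution $f$, put $\bar f=\Pi f$, $p=f/\bar f$ and $e_m=\Pi(p\ln p)$. As in~\cite{LORS}, the entropy $E=\int f\ln f\,d\nu$ is the sum of a macroscopic and a microscopic part:
\[
E_M=\int\bar f\ln\bar f\,d\bar\nu,\qquad E_m=\int e_m\,\bar f\,d\bar\nu .
\]
We also set $I_M=\int|\nabla\ln\bar f|^2\bar f\,d\bar\nu$. Recall that $\frac12\|f-1\|_1^2\le E\le\|f-1\|^2$.

Let $r>0$ be the spectral gap of $\bar\nu$. It equals $4\pi^2$ on $\T^d$ and $\pi^2$ on $[0,1]$. The spectral gap of the exactly biased dynamics is
\[
\lex=\inf_{\phi}\frac{\|D\phi\|^2}{\Var_\nu\phi}.
\]
View $\cH$ as a closed subspace of $L^2(\bar\nu;\R^d)$, with orthogonal projection $\cP$. For $\phi\in H^1$, define
\[
\cQ(\phi)=\min_{v\in\cH}\|D\phi-Nv\|^2=\|D\phi\|^2-\|\cP\,\Pi(N^TD\phi)\|^2,
\]
and set
\begin{equation}\label{eq:kappa}
\boxed{\kappa=\inf_{\phi^\perp\neq0}\frac{\cQ(\phi)}{\|\phi^\perp\|^2},\qquad \lambda_*=\min(\kappa,r).}
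\end{equation}

In the gradient case we put $\cD^\circ=\cD$. For standard ABF on $\T$, we put $\cD^\circ=\cD\setminus\Sigma_{z_0}$ for an arbitrary fixed $z_0$, so that functions on $\cD^\circ$ may jump across $\Sigma_{z_0}$. In both situations, every element of $\cH$ has a primitive on $\cD^\circ$. We denote by $\lex^\circ\le\lex$ the spectral gap computed with functions on $\cD^\circ$.

\subsection{Convergence of the adaptive dynamics~\eqref{eq:X}}\label{sec:cv}

Besides [A1], the first theorem requires only a bound on the fluctuations of the local mean force.
\begin{itemize}
\item[{\bf [A2]}] For some $\sigma\ge1$, one of the following holds:
\begin{itemize}
\item[(a)] $|\tF|\le\sigma$;
\item[(b)] $\cM$ is $\T$ or $[0,1]$, $\Pi e^{\theta\tF}\le e^{\sigma^2\theta^2/2}$ for all $\theta\in\R$, and multiplication by $\tF$ is bounded from $H^1$ to $L^2(\nu)$.
\end{itemize}
\end{itemize}
Condition (a) is automatic if $\cD$ is compact. On $\T$ and $[0,1]$, [H2]--[H3] imply (b) with $\sigma=\max(1,M/\sqrt\rho)$, see Appendix~\ref{app:cond}.

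For $K>1$, let $\cS_K$ be the set of solutions such that $\|f_0\|\le K$ and, if $\cM$ is bounded, $\|\nabla\ln\bar f_0\|_\infty\le K$. On a bounded $\cM$ the marginal $\bar f$ solves the heat equation, so the last quantity is finite at every positive time.

\begin{theorem}[Optimal rate of convergence]\label{th:rate}
Assume {\rm[A1]} and {\rm[A2]}, and let $K>1$.
\begin{enumerate}
\item[(i)] For every $\lambda\in(0,\lambda_*)$ there is $C$ such that all solutions in $\cS_K$ satisfy, for $t\ge0$,
\begin{equation}\label{eq:main}
\|f_t-1\|+\|B_t-\nabla A\|\le Ce^{-\lambda t}\|f_0-1\|.
\end{equation}
If $\cM$ is bounded and $\lambda_*>0$, this also holds for $\lambda=\lambda_*$, with an additional factor $1+t$ when $\kappa=r$.
\item[(ii)] If $\lambda>\lambda_*$, there is no such constant $C$, even if the left-hand side of~\eqref{eq:main} is replaced by $\|f_t-1\|_1$.
\end{enumerate}
\end{theorem}

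\begin{proposition}[Size of the optimal rate]\label{prop:comp}
Assume {\rm[A1]} and {\rm[A2]}.
\begin{enumerate}
\item[(i)] If $\rho'\,\Pi((\phi^\perp)^2)\le\Pi|({\rm Id}-NN^T)D\phi|^2$ for all $\phi$, then $\kappa\ge\rho'$. In particular, {\rm[H2]--[H3]} imply $\kappa\ge\rho m^{-2}$.
\item[(ii)] One always has $\lambda_*\le(2+\sigma^2/r)\,\lex$.
\item[(iii)] In the gradient case, $\lambda_*\ge\lex$. For standard ABF on $\T$, $\lambda_*\ge\lex^\circ$.
\end{enumerate}
\end{proposition}

In the gradient case we therefore have
\[
\boxed{\lex\le\lambda_*\le(2+\sigma^2/r)\,\lex ,}
\]
and the adaptive dynamics converges exponentially fast, in the sense of~\eqref{eq:main}, if and only if the exactly biased one does.

The constant in~\eqref{eq:main} is not explicit, and could hide a long transient. The next result excludes this, and applies to all initial data of finite entropy. It uses the following assumption.
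\begin{itemize}
\item[{\bf [A3]}] There is $R>0$ such that $\displaystyle\int k\ln\frac{k}{\Pi k}\,d\nu\le\frac1{2R}\int\frac{|Dk|^2}{k}\,d\nu$ for all positive integrable $k$ on $\cD^\circ$.
\end{itemize}
This follows from [H2]--[H3], with $R=\rho m^{-2}$, by integration in $z$. It also follows from an LSI with constant $R$ for $\nu$ on $\cD^\circ$, since the left-hand side is at most $\Ent_\nu k$. In the latter case $R\le r$.

\begin{theorem}[Non-asymptotic entropy estimate]\label{th:ent}
Let $\cM$ be bounded, and suppose that $d=1$ or that the dynamics is projected. Assume {\rm[A1]--[A3]} and set $\lambda=\min(R,r)$. Then, for all $t\ge0$,
\begin{equation}\label{eq:ent}
\sqrt{E(t)}\le(1+\lambda t)\,e^{-\lambda(t-t_0)},\qquad t_0=\frac{C_d\,\sigma^{4d}\,(1+E(0))}{\lambda},
\end{equation}
where $C_d$ depends only on $d$. Moreover, $\int|B_t-\nabla A|^2\bar f_t\,d\bar\nu\le2\sigma^2E(t)$.
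\end{theorem}

If $R$ is the LSI constant of $\nu$, the exactly biased dynamics satisfies $\sqrt{E(t)}\le e^{-Rt}\sqrt{E(0)}$. In the gradient case, ABF thus achieves the same rate after a number of relaxation times $1/R$ which is polynomial in $\sigma$ and does not otherwise depend on $n$ or $V$.

\begin{remark}[Two examples]\label{rem:ex}
Let $\xi(x,y)=x$, $a={\rm Id}$, and let $L$ be large. The following claims are proved in Appendix~\ref{app:ex}.
\begin{enumerate}
\item \emph{Two channels.} For $V=L\sin^2(\pi x)\sin^2(2\pi y)$ on $\T^2$, the rate given by~\cite{LORS} is at most $Ce^{-L/2}$. The true rate of the same dynamics is $\lambda_*\ge1/(CL)$.
\item \emph{A helical channel.} For $V=y^2/2+L\sin^2(\pi(y-x))$ on $\T\times\R$, one has $\lex\ge1/C$, so the rate of projected ABF is at least $1/C$. For standard ABF, $\lambda_*\le Ce^{-L/3}$. Hence $\lex^\circ$ cannot be replaced by $\lex$ in Proposition~\ref{prop:comp}(iii).
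\end{enumerate}
\end{remark}

\begin{remark}[Cases not covered]
We do not improve on~\cite{LORS} when $\cM=\R$ and $\tF$ is unbounded or $f_0\notin L^2(\nu)$. We also do not treat the unweighted Helmholtz projection of~\cite{LMM}.
\end{remark}

\subsection{A non-convergence result for the adaptive dynamics~\eqref{eq:plain}}\label{sec:noncv}

For~\eqref{eq:plain}, convergence is proved in~\cite[Theorem~2]{LORS} under [H2]--[H3], an LSI for $\nu$, and the smallness condition $mM<2\sqrt\rho$. This last condition cannot be dropped.

\begin{theorem}[Failure of convergence with constant diffusion]\label{th:counter}
Let $\cD=\T^2$ and $V=0$. There is a reaction coordinate $\xi:\T^2\to\T$ such that {\rm[A1]}, {\rm[H2]} and {\rm[H3]} hold, $\nu$ is the Lebesgue measure, $A'=0$, and the following is true for~\eqref{eq:plain}.
\begin{enumerate}
\item[(i)] There is a smooth stationary state whose biasing force is a nonzero constant.
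\item[(ii)] Let $U$ be the set of continuous positive probability densities such that $\psi(-x,-y)=\psi(x,y)$, with the uniform topology. For every initial density in $U$, $\int_\T B_t=0$ for all $t$. The initial densities for which $B_t\to A'$ in $L^1(\T)$ form a meagre subset of $U$.
\end{enumerate}
\end{theorem}

By Baire's theorem, convergence fails for initial data arbitrarily close to equilibrium. In (ii) the biasing force is a gradient at all times, so projecting it does not help.

\section{Proofs}

We repeatedly use the following identity, proved in Appendix~\ref{app:cond}:
\begin{equation}\label{eq:comm}
\Pi(N^TD\phi)=\nabla\Pi\phi+T\phi .
\end{equation}
Let $c=Tp$, so that $c+\nabla A$ is the conditional expectation of $F(X_t)$. The definition of $B_t$ means that $b\in\cH$ and
\begin{equation}\label{eq:orth}
\int(c-b)\cdot v\,\bar f\,d\bar\nu=0\qquad\text{for all }v\in\cH .
\end{equation}
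For standard ABF, $b=c$. In both cases of [A2] we have $\Pi e^{\theta\cdot\tF}\le e^{\sigma^2|\theta|^2/2}$, by Hoeffding's lemma in case (a). The entropy inequality then gives $\theta\cdot c\le e_m+\sigma^2|\theta|^2/2$, and the conditional covariance of $\tF$ is at most $\sigma^2{\rm Id}$. Hence
\begin{equation}\label{eq:c}
|c|^2\le2\sigma^2e_m,\qquad \|T\phi\|\le\sigma\|\phi^\perp\|.
\end{equation}

\subsection{Entropy dissipation, and the main argument in a simple case}

\begin{lemma}\label{lem:diss}
The marginal satisfies $\partial_t\bar f=\Delta\bar f-\nabla W\cdot\nabla\bar f$, with Neumann conditions on $[0,1]$. In particular $E_M'=-I_M$. Moreover, with $J=\int|D\ln p-Nb|^2f\,d\nu$,
\begin{equation}\label{eq:diss}
E_m'\le-J+\sigma\sqrt{2E_mI_M},\qquad \int|D\ln f-Nb|^2f\,d\nu=J+I_M .
\end{equation}
\end{lemma}

\begin{proof}
Take $\phi=g\circ\xi$ in~\eqref{eq:PDE}. By~\eqref{eq:comm}, the right-hand side is $-\int\nabla g\cdot(\nabla\bar f+\bar f(c-b))\,d\bar\nu$, and~\eqref{eq:orth} removes the term in $c-b$.

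Next, \eqref{eq:comm} gives $\Pi(p\,N^TD\ln p)=c$. By~\eqref{eq:orth}, $D\ln p-Nb$ is therefore orthogonal in $L^2(f\nu)$ to $Nv$ for every $v\in\cH$. The choice $v=\nabla\ln\bar f$ gives the identity in~\eqref{eq:diss}. Using $v=b$, we get
\[
E_m'=\int\ln p\;\partial_tf\,d\nu=-\int D\ln p\cdot\big(D\ln p-Nb+N\nabla\ln\bar f\big)f\,d\nu=-J-\int c\cdot\nabla\bar f\,d\bar\nu .
\]
We conclude by the Cauchy--Schwarz inequality and~\eqref{eq:c}.
\end{proof}

To see how $J$ controls the entropy, suppose that $\cM=[0,1]$ and $\bar f\equiv1$. Write $b=g'$ with $\min g=0$, and let $Y=\int e^{-g}e_m\,dz$. Applying [A3] to $k=pe^{-g}\le p$ gives $J\ge2RY$. This is the Holley--Stroock argument~\cite{HS}, and it would normally cost a factor $e^{-\max g}$. Here, however, $Y$ itself controls $g$: by~\eqref{eq:c}, $\int|(e^{-g/2})'|^2\le\sigma^2Y/2$. Thus
\[
1-\sigma\sqrt{Y/2}\le\min e^{-g/2}\le\sqrt{Y/E},\qquad\text{and so}\qquad E'\le-\frac{2RE}{\big(1+\sigma\sqrt{E/2}\big)^2}.
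\]

\subsection{Proof of Theorem~\ref{th:ent} in the general case}

If $\cM$ is bounded and $\|\nabla\ln\bar f\|_\infty\le K$, then
\begin{equation}\label{eq:CZ}
\|b\|_s\le C(K,s,d)\,\|c\|_s,\qquad 2\le s<\infty .
\end{equation}
This is trivial for standard ABF. For projected ABF, it is the classical $W^{1,s}$ estimate for the equation $\Div(\bar f\nabla g)=\Div(\bar fc)$ on $\T^d$, whose coefficient is Lipschitz and bounded below.

In the rest of this subsection, $C$ depends only on $d$. The Fourier expansion of the heat kernel shows that, for any initial condition and $t\ge1$,
\begin{equation}\label{eq:heat}
\bar f_t\ge1/C,\qquad \|\bar f_t-1\|_\infty+\|\nabla\bar f_t\|_\infty\le Ce^{-rt}.
\end{equation}

\begin{lemma}\label{lem:key}
Let $\alpha=4d-2$. For $t\ge1$,
\[
J\ge2R\;\frac{\min\bar f}{\max\bar f}\;\frac{E_m}{\big(1+C\sigma E_m^{1/\alpha}\big)^\alpha}.
\]
\end{lemma}

\begin{proof}
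We may assume that $E_m>0$. Write $b=\nabla g$ on $\cD^\circ$, with $\inf g=0$. Put $k=pe^{-g}$ and $Y=\int e^{-g}e_m\bar f\,d\bar\nu\le E_m$. Since $D\ln k=D\ln p-Nb$, $k\le p$ and $k/\Pi k=p$, assumption [A3] gives
\[
J\ge\min\bar f\int|D\ln k|^2k\,d\nu\ge2R\,\min\bar f\int e^{-g}e_m\,d\bar\nu\ge2R\,\frac{\min\bar f}{\max\bar f}\,Y .
\]
The field $e^{-g}b=-\nabla e^{-g}$ belongs to $\cH$. Inserting it in~\eqref{eq:orth}, and using the Cauchy--Schwarz inequality and~\eqref{eq:c}, we obtain
\[
\int e^{-g}|b|^2\bar f\,d\bar\nu\le\int e^{-g}|c|^2\bar f\,d\bar\nu\le2\sigma^2Y .
\]
Hence $u=e^{-g/2}$ satisfies $\|\nabla u\|_2\le C\sigma Y^{1/2}$. If $d\ge2$, then $|c|\le\sigma$ by [A2](a), and~\eqref{eq:CZ} gives $\|\nabla u\|_{4d}\le C\sigma$. By interpolation, with weight $1/(2d-1)$ on $L^2$,
\[
\|\nabla u\|_{2d}\le C\sigma Y^{1/\alpha},
\]
and this also holds for $d=1$. Now $\sup u=1$ and $(\inf u)^2\le Y/E_m\le1$. By Morrey's inequality,
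\[
1\le(Y/E_m)^{1/2}+C\sigma Y^{1/\alpha}\le(Y/E_m)^{1/\alpha}\big(1+C\sigma E_m^{1/\alpha}\big),
\]
which is the required lower bound on $Y$.
\end{proof}

Let $y=\sqrt{E_m}$ and $\Lambda=\sigma^{4d}(1+E(0))$. We have $\int_0^1\sqrt{I_M}\le\sqrt{E_M(0)}$, and $\sqrt{I_M}\le Ce^{-rt}$ for $t\ge1$. Thus~\eqref{eq:diss} gives $y^2\le C\sigma^2(1+E(0))$ at all times. This already proves~\eqref{eq:ent} for $t\le1$. For $t\ge1$, Lemma~\ref{lem:key} and~\eqref{eq:heat} yield
\[
y'\le-\lambda(1-Ce^{-rt})\frac{y}{\Theta(y)}+C\sigma e^{-rt},\qquad \Theta(y)=\big(1+C\sigma y^{2/\alpha}\big)^\alpha .
\]
Introduce
\[
\Phi(y)=y\exp\int_0^y\frac{\Theta(s)-1}{s}\,ds\ \ge y,\qquad\text{so that}\qquad \Phi'(y)=\frac{\Theta(y)\Phi(y)}{y}.
\]
By the binomial formula, the integral is at most $\frac\alpha2\Theta(y)$. Along the solution, $\Theta(y)\le C(1+\sigma^\alpha y^2)\le C\Lambda$, so $\Phi(y)$ and $\Phi'(y)$ are at most $e^{C\Lambda}$. It follows that
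\[
\frac{d}{dt}\Phi(y)\le-\lambda\Phi(y)+e^{C\Lambda}e^{-rt}.
\]
Distinguishing $\lambda\le r/2$ from $\lambda>r/2$, we see that $\int_0^te^{-(r-\lambda)s}ds\le C(1+\lambda t)$. Hence $y\le e^{C\Lambda}(1+\lambda t)e^{-\lambda t}$. Since $E_M\le Ce^{-2rt}$ for $t\ge1$, this proves~\eqref{eq:ent}. The bound on the biasing force follows from~\eqref{eq:orth} with $v=b$ and~\eqref{eq:c}.\qed

\subsection{Proof of Proposition~\ref{prop:comp}}

For (i), note that $|D\phi-Nv|\ge|({\rm Id}-NN^T)D\phi|$. Under [H2], the right-hand side is at least $m^{-1}|\nabla_{\Sigma_z}\phi|$, and [H3] implies a Poincar\'e inequality with constant $\rho$.

The proof of (ii) is a two-scale argument, as in~\cite{L}. We may assume that $\kappa>0$. Let $Z=\|\cP\,\Pi(N^TD\phi)\|$, so that $Z^2+\cQ(\phi)=\|D\phi\|^2$. Applying $\cP$ to~\eqref{eq:comm} and using~\eqref{eq:c}, we get
\[
\|\nabla\Pi\phi\|^2\le\Big(Z+\sigma\sqrt{\cQ(\phi)/\kappa}\Big)^2\le(1+\sigma^2/\kappa)\|D\phi\|^2 .
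\]
Since $\Var_\nu\phi=\|\phi^\perp\|^2+\Var_{\bar\nu}\Pi\phi$, we obtain
\[
\frac1\lex\le\frac1\kappa+\frac1r+\frac{\sigma^2}{\kappa r}\le\frac{2+\sigma^2/r}{\lambda_*}.
\]

For (iii), test functions depending only on $\xi$ give $r\ge\lex\ge\lex^\circ$. Write the minimizer in $\cQ(\phi)$ as $\nabla g$ on $\cD^\circ$. Then
\[
\cQ(\phi)=\|D(\phi-g)\|^2\ge\lex^\circ\Var_\nu(\phi-g)\ge\lex^\circ\|\phi^\perp\|^2 .
\]
Hence $\kappa\ge\lex^\circ$.\qed

\subsection{Proof of Theorem~\ref{th:rate}}

Constants may now depend on $V,\xi,a,W$ and $K$, but not on time or on the solution in $\cS_K$. By Lemma~\ref{lem:diss} and the spectral theorem,
\begin{equation}\label{eq:marg}
\|\bar f_t-1\|\le e^{-rt}\|f_0-1\|,\qquad \|\nabla\bar f_t\|\le C(1+t^{-1/2})e^{-rt}\|f_0-1\| .
\end{equation}
If $\cM$ is bounded, the heat flow preserves the inequality $|\nabla\bar f|\le K\bar f$. In that case~\eqref{eq:CZ}, $\bar f_t\ge1/C$ and $\|\bar f_t-1\|_\infty\le Ce^{-rt}$ hold for all $t\ge0$.

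For every integer $j\geq 0$, $\int_j^{j+1}\sqrt{I_M}\le\sqrt{E_M(j)}\le Ke^{-rj}$. Therefore~\eqref{eq:diss} bounds first $E_m$ and then $\int J\,dt$:
\begin{equation}\label{eq:apriori}
\sup_{t\ge0}E(t)+\int_0^\infty(J+I_M)\,dt\le C .
\end{equation}

\subsubsection{Control of the biasing force}

We measure $b$ by its norm as a multiplier, $\eta=\sup_{\phi\ne0}\|b\phi\|/\|\phi\|_{H^1}$.

\begin{lemma}\label{lem:mult}
One has $\|b\phi\|\le C\|\phi\|^{1/2}\|\phi\|_{H^1}^{1/2}$, and in particular $\|b\|\le\eta\le C$. Moreover, $\eta\to0$ as $\|c\|\to0$. If $\cM$ is bounded, then $\eta\le C\|c\|^{1/d}$.
\end{lemma}

\begin{proof}
Let $q=(\Pi\phi^2)^{1/2}$, so that $\|q\|=\|\phi\|$ and $\|bq\|=\|b\phi\|$. Applying~\eqref{eq:comm} to $\phi^2$, and then the conditional Cauchy--Schwarz inequality and [A2], we get
\[
\|\nabla q\|\le\|D\phi\|+\tfrac12\|\tF\phi\|\le C\|\phi\|_{H^1}.
\]
If $\cM$ is bounded, the Gagliardo--Nirenberg inequality gives
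\begin{equation}\label{eq:GN}
\|q\|_{2d/(d-1)}\le C\|\phi\|^{1/2}\|\phi\|_{H^1}^{1/2},
\end{equation}
the exponent being $\infty$ for $d=1$. Besides, $\|b\|_{2d}\le C\|c\|_{2d}\le C\|c\|^{1/d}$, because $|c|\le\sigma$ when $d\ge2$. Finally $\|c\|\le C$ by~\eqref{eq:c} and~\eqref{eq:apriori}. H\"older's inequality then gives all the claims.

If $\cM=\R^d$, then $b=c$ and $|c|\le\sigma$, which gives the first claim. For $\varepsilon>0$, the entropy inequality and the LSI for $\bar\nu$ give
\[
\|bq\|^2\le\varepsilon\Ent_{\bar\nu}(q^2)+\varepsilon\|q\|^2\ln\int e^{|c|^2/\varepsilon}d\bar\nu\le\big(C\varepsilon+e^{\sigma^2/\varepsilon}\|c\|^2\big)\|\phi\|_{H^1}^2 .
\]
Hence $\eta\to0$ as $\|c\|\to0$.
\end{proof}

The next lemma transfers the linear inequality defining $\kappa$ to the nonlinear regime.

\begin{lemma}\label{lem:soft}
Assume $\kappa>0$. For every $\varepsilon>0$ there is $C_\varepsilon$ such that $\eta\le\varepsilon+C_\varepsilon(J+I_M)$ at all times, for all solutions in $\cS_K$.
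\end{lemma}

\begin{proof}
Consider any sequence of solutions and times along which $J+I_M\to0$; we omit the index. By Lemma~\ref{lem:mult}, it is enough to show that $\|c\|\to0$. By~\eqref{eq:apriori}, the densities $f$ are uniformly integrable. Choose $\delta\in(0,\frac12)$ such that $\delta\to0$ and $(J+I_M)/\delta\to0$, and set $\ell=\ln(f+\delta)$. Then
\begin{equation}\label{eq:ell}
D\ell-Nb=\frac{f}{f+\delta}\,(D\ln f-Nb)-\frac{\delta}{f+\delta}\,Nb .
\end{equation}
By~\eqref{eq:diss}, the first term on the right has squared norm at most $(J+I_M)/\delta$, which tends to $0$.

\emph{Step 1: $\ell$ is bounded in $H^1$.} By~\eqref{eq:ell}, $\|D\ell\|$ is bounded. So is $\Var_\nu\ell$, since $\lex>0$ by Proposition~\ref{prop:comp}(ii). The mean of $\ell$ is at most $\ln2$, by Jensen's inequality. Since $\int_{\{f\ge1/2\}}f\,d\nu\ge\frac12$, uniform integrability bounds $\nu(f\ge\frac12)$ away from zero. On this set $\ell\ge-\ln2$. As the variance is bounded, the mean of $\ell$ is therefore also bounded below.

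\emph{Step 2: $\|\ell^\perp\|\to0$.} We have
\[
\frac{\delta}{f+\delta}=\delta e^{-\ell}\le\frac{1+|\ell|}{|\ln\delta|}.
\]
This is clear if $\ell\ge0$. If $\ln\delta\le\ell\le0$, it holds because $e^s/(1+s)$ is increasing on $[0,\infty)$. By Step~1 and $\eta\le C$, the last term of~\eqref{eq:ell} has norm $O(1/|\ln\delta|)$. Since $b\in\cH$,
\[
\kappa\|\ell^\perp\|^2\le\cQ(\ell)\le\|D\ell-Nb\|^2\to0 .
\]

\emph{Step 3: $f\to1$ in $L^1$.} For fixed $L>0$, the map $s\mapsto\min(e^s,L)$ is $L$-Lipschitz, so $\|\min(f+\delta,L)^\perp\|\le L\|\ell^\perp\|\to0$. Hence
\[
\limsup\|f-\bar f\|_1\le2\limsup\|(f+\delta-L)_+\|_1 .
\]
The right-hand side tends to $0$ as $L\to\infty$, by uniform integrability. Moreover $\bar f\to1$ in $L^1$, since $I_M\to0$ and $\bar\nu$ satisfies an LSI.

\emph{Step 4: $\|c\|\to0$.} We have $\bar fc=T(f-1)$. Under [A2](a), $|c|\le\sigma$ and
\[
\|c\|_1\le\|\bar fc\|_1+\sigma\|\bar f-1\|_1\le2\sigma\|f-1\|_1\to0,
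\]
which suffices. Under [A2](b), let $\phi=\sqrt f-1$. Then $\|\phi\|^2\le\|f-1\|_1\to0$, and $2\|D\phi\|\le\sqrt{J+I_M}+\|b\bar f^{1/2}\|\le C$. By~\eqref{eq:GN}, $q=(\Pi\phi^2)^{1/2}$ tends to $0$ uniformly. Since $f-1=\phi(\phi+2)$,
\[
\|c\|\le C\|\bar fc\|\le C\|q\|_\infty\|\tF(\phi+2)\|\to0.\qedhere
\]
\end{proof}

\subsubsection{Exponential convergence}

Let $h=f^\perp$, so that $Th=\bar fc$. If $\Pi\phi=0$, then $\Pi(N^TD\phi)=T\phi$ by~\eqref{eq:comm}. For such $\phi$,
\begin{equation}\label{eq:Q}
\|D\phi\|^2-\sigma^2\|\phi\|^2\le\cQ(\phi)=\|D\phi\|^2-\|\cP T\phi\|^2\le\|D\phi\|^2 ,
\end{equation}
and~\eqref{eq:PDE} becomes, with $\cQ(\cdot,\cdot)$ the associated bilinear form,
\begin{equation}\label{eq:h}
\langle\partial_th,\phi\rangle=-\cQ(h,\phi)+\langle D\phi,hNb\rangle+\langle T\phi,\ \bar fb-\cP Th-\nabla\bar f\rangle .
\end{equation}
By~\eqref{eq:orth}, $\cP(\bar fb)=\cP Th$. Thus $\bar fb-\cP Th=({\rm Id}-\cP)((\bar f-1)b)$. This vanishes for standard ABF. For projected ABF its norm is at most $Ce^{-rt}\|h\|$, because $\|b\|\le C\|c\|\le C\|h\|$ on a bounded $\cM$.

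Assume now $\kappa>0$. By~\eqref{eq:Q}, $\|h\|_{H^1}^2\le C_0\cQ(h)$ for some $C_0$. We claim that
\[
-\cQ(h)+\|Dh\|\,\|bh\|\le(-\kappa+C\eta)\|h\|^2 .
\]
If $C_0\eta\le1$, the left-hand side is at most $-(1-C_0\eta)\cQ(h)\le-(1-C_0\eta)\kappa\|h\|^2$. If $C_0\eta>1$, Lemma~\ref{lem:mult} and Young's inequality bound it by $-\cQ(h)+C\cQ(h)^{3/4}\|h\|^{1/2}\le C\|h\|^2$, which gives the claim with a larger $C$.

Taking $\phi=h$ in~\eqref{eq:h}, we obtain
\begin{equation}\label{eq:gron}
\frac{d}{dt}\|h\|\le\big(-\kappa+C\eta+Ce^{-rt}\big)\|h\|+\sigma\|\nabla\bar f\| .
\end{equation}
By Lemma~\ref{lem:soft} and~\eqref{eq:apriori}, $\int_s^t\eta\le\varepsilon(t-s)+C_\varepsilon$ for every $\varepsilon>0$. After renaming $\varepsilon$, Gronwall's lemma and~\eqref{eq:marg} give
\begin{equation}\label{eq:duh}
\|h_t\|\le C_\varepsilon\|f_0-1\|\Big(e^{-(\kappa-\varepsilon)t}+\int_0^te^{-(\kappa-\varepsilon)(t-s)}(1+s^{-1/2})e^{-rs}\,ds\Big).
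\end{equation}
Together with~\eqref{eq:marg}, this is the bound on $\|f_t-1\|$ for $\lambda<\lambda_*$.

If $\cM$ is bounded, then $\eta\le C\|h\|^{1/d}$ by Lemma~\ref{lem:mult}, so we now know that $\int_0^\infty\eta\,dt\le C$. Returning to~\eqref{eq:gron}, we get~\eqref{eq:duh} with $\varepsilon=0$. This is the statement for $\lambda=\lambda_*$.

It remains to see that $\|b\|\le C\|f-1\|$. This was noted above for bounded $\cM$. On $\R^d$, it follows from $b=Th+(1-\bar f)c$ and $|c|\le\sigma$. Part (i) is proved.

\subsubsection{Optimality}

Let $\lambda>\lambda_*$, and suppose that $\|f_t-1\|_1\le Ce^{-\lambda t}\|f_0-1\|$ on $\cS_K$. If $\cL\ge0$ is self-adjoint and $\phi$ is a bounded function with $\|\phi\|=1$, Jensen's inequality for the spectral measure gives
\begin{equation}\label{eq:jensen}
\|\phi\|_\infty\|e^{-t\cL}\phi\|_1\ge\langle\phi,e^{-t\cL}\phi\rangle\ge\exp\big(-t\|\cL^{1/2}\phi\|^2\big).
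\end{equation}

If $\lambda>r$, choose a smooth bounded $\phi$ on $\cM$ with mean zero, $\|\phi\|=1$ and $\|\nabla\phi\|^2<\lambda$. Take $f_0=1+\delta\phi$ with $\delta$ small. Then $\bar f_t-1=\delta e^{-t\cL}\phi$ with $\cL=-\Delta+\nabla W\cdot\nabla$. Since $\|\bar f_t-1\|_1\le\|f_t-1\|_1$, this contradicts~\eqref{eq:jensen}.

If $\lambda>\kappa$, let $\cL$ be the self-adjoint operator on $\ker\Pi$ associated with $\cQ$, which is a closed form by~\eqref{eq:Q}. Choose $\phi=\chi^\perp$ with $\chi\in C_c^\infty(\cD)$, $\|\phi\|=1$ and $\cQ(\phi)<\lambda$. Take $f_0=1+\delta\phi$. Then $\bar f\equiv1$, and $E$ is nonincreasing by~\eqref{eq:diss}. Hence $\|c_t\|^2\le2\sigma^2\delta^2$, and $\sup_t\eta\to0$ as $\delta\to0$, by Lemma~\ref{lem:mult}.

The last term of~\eqref{eq:h} now vanishes, and $e^{-t\cL}\phi$ is bounded in $H^1$. For $\eta\le\frac12$, the difference $v=h/\delta-e^{-t\cL}\phi$ therefore satisfies $v_0=0$ and
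\[
\frac12\frac{d}{dt}\|v\|^2\le-\|Dv\|^2+\sigma^2\|v\|^2+\eta\|Dv\|\big(\|v\|_{H^1}+C\big)\le C\|v\|^2+C\eta^2 .
\]
So $h_t/\delta\to e^{-t\cL}\phi$ for each $t$ as $\delta\to0$. Thus $\|e^{-t\cL}\phi\|_1\le Ce^{-\lambda t}$, which again contradicts~\eqref{eq:jensen}.\qed

\subsection{Proof of Theorem~\ref{th:counter}}

Choose a smooth even function $\omega$ on $\T$ such that, with $\gamma=\omega/(1+\omega^2)$,
\begin{equation}\label{eq:omega}
\int_\T\omega=3,\qquad \Gamma:=\int_\T\gamma\,(\omega-3)>1 .
\end{equation}
The step function equal to $7$ for $|s|<\frac14$ and to $-1$ elsewhere has mean $3$ and $\Gamma=\frac{32}{25}$, so a fine mollification of it will do. For a positive integer $L$ to be fixed, let
\[
\xi(x,y)=x+\int_0^y\omega(Ls)\,ds\pmod 1 .
\]
The map $(x,y)\mapsto(\xi,y)$ is an area-preserving diffeomorphism of $\T^2$. Hence $A'=0$, $\nu$ is the Lebesgue measure, and $\Pi$ is the average over $y$ at fixed $\xi$. The level sets are translates of one closed curve, so [H2] and [H3] hold. The local mean force is $F=-L\gamma'(Ly)$, and the density of~\eqref{eq:plain} solves
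\begin{equation}\label{eq:plainPDE}
\partial_t\psi=\Delta\psi-\Div(\psi\,B\,\nabla\xi),\qquad B=\frac{\Pi(F\psi)}{\Pi\psi}.
\end{equation}

\subsubsection{A spurious stationary state}

For $\theta\ge0$, let $p_\theta$ be the positive probability density on $\T$ solving $p_\theta''=\theta(\omega p_\theta)'$. It depends continuously on $\theta$, with $p_0=1$, and $p_\theta'=\theta(\omega p_\theta-\int\omega p_\theta)$. The pair $\psi=p_\theta(Ly)$, $B=L\theta$ is a stationary solution of~\eqref{eq:plainPDE} as soon as $\theta=\Psi(\theta)$, where
\[
\Psi(\theta)=-\int_\T\gamma'p_\theta=\theta\int_\T\gamma\Big(\omega p_\theta-\int_\T\omega p_\theta\Big).
\]
The function $\Psi$ is continuous and bounded by $\|\gamma'\|_\infty$, and $\Psi(\theta)/\theta\to\Gamma>1$ as $\theta\to0$. It therefore has a positive fixed point. This proves (i).

\subsubsection{Linear instability of the equilibrium}

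The linearization of~\eqref{eq:plainPDE} at $\psi=1$ is $\cL_0\varphi=\Delta\varphi-\Div(\Pi(F\varphi)\nabla\xi)$. Set
\[
k=2\pi/L,\qquad \Delta_k=(\partial_s+ik\omega)^2-k^2,\qquad v_k=\omega'+ik(1+\omega^2).
\]
For $\varphi=e^{2\pi i\xi}u(Ly)$, a direct computation gives
\[
\cL_0\varphi=L^2e^{2\pi i\xi}\Big(\Delta_ku+v_k\int_\T\gamma'u\Big)(Ly).
\]
The operator $\Delta_k$ is self-adjoint and nonpositive on $L^2(\T)$. Let ${\rm Re}\,\zeta>0$. The choice $u=(\zeta-\Delta_k)^{-1}v_k$ yields an eigenfunction with eigenvalue $L^2\zeta$ whenever
\[
\chi_k(\zeta):=\int_\T\gamma'\,(\zeta-\Delta_k)^{-1}v_k=1 .
\]
The functions $\chi_k$ are holomorphic in the right half-plane. By the resolvent identity, they converge locally uniformly as $k\to0$ to
\[
\chi_0(\zeta)=\sum_{j\ne0}\frac{4\pi^2j^2}{\zeta+4\pi^2j^2}\,\hat\gamma_j\hat\omega_j .
\]
On $(0,\infty)$, $\chi_0$ is real, with limits $\Gamma>1$ at $0$ and $0$ at $\infty$. So $\chi_0-1$ has a positive zero. By Hurwitz's theorem, $\chi_k-1$ has a zero in the right half-plane when $L$ is large. We fix such an $L$.

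Both $\xi$ and $F$ are odd under $\iota(x,y)=(-x,-y)$, so~\eqref{eq:plainPDE} commutes with $\iota$. The function $\varphi+\varphi\circ\iota$ is nonzero, since its two terms have different frequencies in $x$. It is an even eigenfunction of $\cL_0$ with mean zero, whose eigenvalue has positive real part.

\subsubsection{Generic non-convergence}

The nonlinearity $\psi\mapsto\psi B\nabla\xi$ is smooth from $U$ to $C^0$, and $|B|\le\|F\|_\infty$. Duhamel's formula therefore defines a $C^1$ semiflow on $U$. It is global, because the Gaussian bounds for equations with bounded drift~\cite{Ar} keep each solution bounded above and away from zero. Since $\psi_t$ is even, $B_t$ is odd, and $\int_\T B_t=0$.

If $B_t\to0$ in $L^1$, then $B_t\to0$ in $L^4$, and Duhamel's formula gives
\[
\|\psi_t-1\|_\infty\le Ce^{-4\pi^2t}+C\int_0^t\big(1+(t-s)^{-3/4}\big)e^{-4\pi^2(t-s)}\|B_s\|_4\,ds\to0 .
\]
Let $S$ be the time-one map. It suffices to find a closed ball $\mathcal O$ centred at $1$ such that each of the closed sets
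\[
\Omega_j=\{\psi\in U:\ S^i\psi\in\mathcal O\text{ for all }i\ge j\},\qquad j\ge1,
\]
has empty interior. Let $\mathcal X$ be the space of even continuous functions with mean zero.

\emph{Step 1: an unstable cone.} The operator $dS(1)=e^{\cL_0}$ is compact on $\mathcal X$ and has an eigenvalue of modulus greater than $1$. Hence there are an invariant splitting $\mathcal X=\mathcal X_+\oplus\mathcal X_-$ with $\mathcal X_+\ne0$, an equivalent norm $\max(|\varphi_+|,|\varphi_-|)$, and numbers $1<\theta_-<\theta_+$, such that $dS(1)$ expands $\mathcal X_+$ by at least $\theta_+$ and has norm at most $\theta_-$ on $\mathcal X_-$. Choose $\mathcal O\subset U$ so small that $\|dS(\psi)-dS(1)\|<(\theta_+-\theta_-)/2$ on $\mathcal O$.

If the difference of two points of $\mathcal O$ lies in the open cone $\mathcal C=\{|\varphi_+|>|\varphi_-|\}$, then so does the difference of their images, and its norm is multiplied by at least $(\theta_++\theta_-)/2>1$. Two orbits that remain in $\mathcal O$ can therefore never differ by an element of $\mathcal C$.

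\emph{Step 2: $dS^j(\psi)$ has dense range in $\mathcal X$.} The linearized equation along a solution has the form $\partial_t\varphi=\Delta\varphi+\Div(\mathcal B_t\varphi)$, where $\mathcal B_t$ is bounded on every $L^s$, uniformly for $t\in[0,j]$. Let $\mathcal U(t,t')$ be its propagator.

We use backward uniqueness~\cite{BT}: if $v\in L^2_tH^2_x\cap H^1_tL^2_x$ satisfies $\|\partial_tv-\Delta v\|_{L^2}\le C\|v\|_{H^1}$ on a time interval and vanishes at the final time, then $v\equiv0$. Applied to the time-reversed adjoint equation, this shows that $\mathcal U(t,0)^*$ is injective on $L^2$. Hence $\mathcal U(t,0)C^0$ is dense in $L^2$.

By Duhamel's formula, $\mathcal U(j,t)$ is bounded from $L^2$ to $C^0$ for $t<j$, and $\mathcal U(j,t)\varphi\to\varphi$ uniformly as $t\uparrow j$ for continuous $\varphi$. Thus $\mathcal U(j,0)C^0$ is dense in $C^0$. The propagator preserves the mean and commutes with $\iota$, so the same holds in $\mathcal X$.

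\emph{Step 3: conclusion.} Suppose that $\psi$ is an interior point of $\Omega_j$. By Step~2, there is $\varphi\in\mathcal X$ with $dS^j(\psi)\varphi\in\mathcal C$. For small $\delta>0$, we then have $\psi+\delta\varphi\in\Omega_j$ and $S^j(\psi+\delta\varphi)-S^j\psi\in\mathcal C$. This contradicts Step~1, and proves (ii).\qed

\appendix

\section{Conditional expectations}\label{app:cond}

The following computation extends~\cite[Lemma~7]{LORS}. Let $g$ be a test function supported in the interior of $\cM$. By~\eqref{eq:a}, $(\partial_ig)\circ\xi=a\nabla\xi_i\cdot\nabla(g\circ\xi)$. Integrating by parts,
\[
\int_\cM\partial_ig\;\Pi\phi\;e^{-A}dz=\int_\cD\phi\,a\nabla\xi_i\cdot\nabla(g\circ\xi)\,e^{-V}dx=-\int_\cD g\circ\xi\,\big(a\nabla\xi_i\cdot\nabla\phi-F_i\phi\big)e^{-V}dx .
\]
Hence $\nabla(e^{-A}\Pi\phi)=e^{-A}\,\Pi(N^TD\phi-F\phi)$. The choice $\phi=1$ gives $\nabla A=\Pi F$, and~\eqref{eq:comm} follows.

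Assume now [H2]--[H3]. Herbst's argument~\cite[Section~5.4]{BGL} gives $\Pi e^{\theta\tF}\le e^{\sigma^2\theta^2/2}$ for $\sigma\ge M/\sqrt\rho$. Integrating in $\theta$ against a Gaussian, we get $\Pi e^{\tF^2/(4\sigma^2)}\le\sqrt2$. The entropy inequality and [H3] then give
\[
\Pi(\tF^2\phi^2)\le4\sigma^2\big(\Ent_{\mu_z}(\phi^2)+\Pi\phi^2\big)\le4\sigma^2\Big(\frac{2m^2}{\rho}\,\Pi|D\phi|^2+\Pi\phi^2\Big).
\]
This proves [A2](b).

\section{The examples of Remark~\ref{rem:ex}}\label{app:ex}

Here $C$ does not depend on $L$. In both examples $F=\partial_xV$ is bounded, so [A2](a) holds.

\emph{Two channels.} The measure $\mu_{1/2}$ has two symmetric wells. A test function equal to $\pm1$ in the wells, and varying only where $\sin^2(2\pi y)\ge\frac34$, gives $\rho\le Ce^{-L/2}$.

Cut the torus at $x=\frac12$. Let $I=\{|x|\le1/(\pi\sqrt L)\}$, so that $V\le1$ on $I\times\T$, and let $\hat\phi(y)$ be the average of $\phi(\cdot,y)$ over $I$. If $s$ lies between $x\in(-\frac12,\frac12)$ and a point of $I$, then $V(s,y)\le V(x,y)+1$. Therefore
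\[
\int(\phi-\hat\phi)^2e^{-V}\le C\int|\partial_x\phi|^2e^{-V},\qquad \int_\T\Big(\hat\phi-\int_\T\hat\phi\Big)^2\le C\sqrt L\int|\partial_y\phi|^2e^{-V},
\]
the second bound coming from the Poincar\'e inequality on $\T$. Since $V\geq 0$ and $1\le e^A\le C\sqrt L$, we get $\lex^\circ\ge1/(CL)$. Proposition~\ref{prop:comp}(iii) concludes.

\emph{A helical channel.} In the variables $(s,y)=(y-x,y)\in\T\times\R$, the density $e^{-V}$ is the product of a Gaussian and of $\pi_L(s)=e^{-L\sin^2\pi s}$. As $\pi_L$ decreases with $|s|\le\frac12$, the Cauchy--Schwarz inequality gives
\[
\int(\phi(s)-\phi(0))^2\pi_L\,ds\le\frac18\int\phi'^2\pi_L\,ds .
\]
The oscillation of $A$ is bounded uniformly in $L$, since $e^{-A}$ is the convolution of $\pi_L$ with a fixed positive periodic function. Tensorization and bounded perturbation give $\lex\ge1/C$.

Let $\zeta$ be smooth and $1$-periodic, with $\zeta(s)=s$ for $|s|\le\frac14$, and take $\phi=y-\zeta(y-x)$. The field $\nabla\phi-(1,0)$ is bounded, and vanishes unless $\sin^2\pi s\ge\frac12$. For standard ABF the constant field $v=1$ belongs to $\cH$, so $\cQ(\phi)\le Ce^{-L/3}$.

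On the other hand, $\phi(x,y+1)=\phi(x,y)+1$. The interval $[-1,0]$ has $\mu_x$-measure at least $1/C$, and for $y$ in this interval the densities of $\mu_x$ at $y$ and $y+1$ are comparable. Hence $\|\phi^\perp\|\ge1/C$, and $\kappa\le Ce^{-L/3}$.

\end{document}
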